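\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Twisted torus knots that are cables]{A short proof that de Paiva's twisted torus knots are cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Paiva answered a question of Morimoto by showing that two families of twisted torus knots consist of cable knots. We give a short proof for both families, using only braid words. The first family needs one conjugation, and the second needs two Markov destabilisations. The proof also shows that the companions in the second family are torus knots.
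\end{abstract}

\maketitle

\section{Introduction}

Adding $s$ full twists to $r$ adjacent strands of the torus knot $T(p,q)$ produces Dean's \emph{twisted torus knot} $T(p,q;r,s)$ \cite{Dean}. This paper concerns essential tori in the exteriors of these knots.

Extending work of Morimoto and Yamada \cite{MY}, Lee described $T(p,q;r,s)$ as a cable when $q$ divides $r$ \cite{Lee}. Morimoto found a second toroidal family, all of whose members have $s=-1$ and $p-r\geq 2$ \cite{Morimoto}. He asked whether essential tori occur for any other parameters.

De Paiva showed that they do \cite[Theorems 1.4 and 1.5]{dP}. We reprove both of his theorems. The \emph{$(k,n)$-cable} on a knot is the curve $k\lambda+n\mu$ on the boundary of its tubular neighbourhood, where $\mu$ is the meridian and $\lambda$ is the Seifert longitude.

\begin{theorem}\label{positive}
For every integer $s>0$, the knot $T(4s+1,4;2,1)$ is the $(2,8s+3)$-cable on $T(2,2s+1)$.
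\end{theorem}

Put $\delta_n=\sigma_1\sigma_2\cdots\sigma_{n-1}$, where the $\sigma_i$ are the Artin generators. As in \cite{dP}, write $K((r_1,s_1),\dots,(r_n,s_n))$ for the closure of $\delta_{r_1}^{s_1}\cdots\delta_{r_n}^{s_n}$.

\begin{theorem}\label{negative}
Given integers $k>1$ and $b>0$, put $a=2b+1$, $p=ka+2$ and $q=kb+1$. Then $T(p,q;p-1,-1)$ is the mirror image of the $(k,ka(b+1)+1)$-cable on the knot
$$T(a,b+1)=K((a,2),(a-1,1),\dots,(b+2,1),(b,1),\dots,(2,1)).$$
\end{theorem}

\begin{remark}\label{conventions}
These are the theorems of \cite{dP} with framing and chirality made explicit. (We refer throughout to the arXiv version.) That paper does not distinguish a knot from its mirror image; see the proof of its Lemma~2.8. It names the patterns $T(2,4s+1)$ and $T(k,p-1+kb)$ without specifying a longitude. With respect to the longitude $\lambda+f\mu$, the $(k,n)$-cable has pattern $T(k,n-kf)$. We recover those two patterns with $f=2s+1$ and $f=2b^2$, because
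$$8s+3-2(2s+1)=4s+1,\qquad ka(b+1)+1-2kb^2=p-1+kb.$$
The coefficients in \cite{dP} should not be read in the Seifert framing. For instance, $T(5,4;2,1)$ has genus $7$, while the $(2,5)$-cable on the trefoil has genus $4$.
\end{remark}

Morimoto and Yamada also asked about closed essential surfaces when $r$ is an odd prime \cite{MY}. As in \cite{dP}, the theorems answer both questions.

\begin{corollary}\label{answers}
The knots in Theorems~\ref{positive} and~\ref{negative} have essential tori in their exteriors, and their parameters lie in neither Lee's family nor Morimoto's. Every odd prime $r$ such that $r-1$ is not a power of $2$ occurs as the third parameter of one of them.
\end{corollary}

The proofs in \cite{dP} convert each knot into a $K$-knot, surround groups of strands by auxiliary circles, isotope the resulting links, and perform half twists along the circles. We need none of these steps. We show directly that each knot is the closure of a torus braid $\delta_{ka}^{kc}$ with one block of $k$ strands given an extra $\pm 1/k$ of a turn. Such a closure is visibly a cable.

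The tools are known. The cables of Lemma~\ref{cable} are the exceptional cables that Greene, Lewallen and Vafaee single out among $1$-bridge braids \cite[Section 3]{GLV}, and following a tube around a block of strands is the argument of \cite[Lemma 4.1]{dP}. Nie used Markov moves to present certain twisted torus knots, including those of Theorem~\ref{positive}, as $1$-bridge braids \cite[Section 7]{Nie}; our conjugation is a reduction of this kind. Forms of identity \eqref{peel} below appear in \cite{LdP} and \cite{CdPL}, and the first of our two destabilisations is the opening step of Lee and de Paiva's proof of \cite[Lemma 2.7]{LdP}. A description of torus braids by half twists, related to Lemma~\ref{companion}, is in \cite[Section 5]{dPP2}. Our contribution is to observe that a second destabilisation already exposes the cable in Theorem~\ref{negative}, so that one lemma finishes both proofs.

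\section{Torus braids and cables}

This section records three braid identities and a way to recognise cables.

Braids run upwards, and in the positive crossing $\sigma_i$ the strand starting in position $i$ passes over the one starting in position $i+1$. We regard $B_{n-1}$ as a subgroup of $B_n$. The full twist $\delta_n^n$ is central in $B_n$. For $r\leq p$, the knot $T(p,q;r,s)$ is the closure of $\delta_p^q\delta_r^{rs}\in B_p$.

We write $x\sim y$ if two braids have isotopic closures. We use two moves that preserve the closure. The first is conjugation. The second is \emph{destabilisation}, which replaces $x\sigma_{n-1}^{\pm1}y\in B_n$ by $xy\in B_{n-1}$ when $x,y\in B_{n-1}$.

For $i\geq j$ put
$$\rho_{i,j}=\sigma_{i-1}\sigma_{i-2}\cdots\sigma_j,$$
so that $\rho_{i,i}=1$ and $\rho_{i,j}\rho_{j,l}=\rho_{i,l}$. Then
\begin{align}
\delta_n\sigma_i&=\sigma_{i+1}\delta_n &&(1\leq i\leq n-2),\label{up}\\
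\rho_{n,j}\sigma_i&=\sigma_{i-1}\rho_{n,j} &&(j<i<n),\label{down}\\
\delta_n^j&=\delta_{n-1}^j\rho_{n,n-j} &&(0\leq j<n).\label{peel}
\end{align}
Each of the first two is one braid relation, after commuting distant generators. The third follows by induction on $j$, since for $j\leq n-2$ identity \eqref{up} gives
$$\rho_{n,n-j}\delta_n=\delta_n\rho_{n-1,n-j-1}=\delta_{n-1}\rho_{n,n-j-1}.$$

\begin{lemma}\label{block}
Let $1\leq j<n$. The braid $\delta_n^j$ carries the first $j$ strands, as a block, over the other $n-j$ strands, and gives the block a positive full twist. The braid $\delta_n\delta_{n-1}\cdots\delta_{n-j+1}$ does the same with a positive half twist.
\end{lemma}

\begin{proof}
In both words, the overstrand of the $t$-th factor is the strand that starts in position $t$. So the last $n-j$ strands do not cross each other, lie in a layer beneath the first $j$, and end in the first $n-j$ positions. Deleting them leaves the full twist $\delta_j^j$ in the first case, and the half twist $\delta_j\delta_{j-1}\cdots\delta_2$ in the second.
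\end{proof}

\begin{lemma}\label{cable}
Let $k,a\geq2$, let $c$ be an integer coprime to $a$, and let $0\leq j<a$ and $\varepsilon=\pm1$. The closure of
$$\delta_{ka}^{kc}\,\rho_{k(j+1),\,kj+1}^{\varepsilon}\in B_{ka}$$
is the $(k,kac+\varepsilon)$-cable on $T(a,c)$.
\end{lemma}

\begin{proof}
Divide the strands into $a$ blocks of $k$ consecutive strands, and enclose each block in a tube. By Lemma~\ref{block}, the braid $\delta_{ka}^k$ braids the tubes as $\delta_a$ and puts a full twist inside one of them. The last factor of our word is a copy of $\rho_{k,1}^{\varepsilon}$ inside one tube.

The tubes therefore close up to a neighbourhood of the closure $T(a,c)$ of $\delta_a^c$. The braid $\rho_{k,1}$ rotates $k$ points on a circle by $1/k$ of a turn, and its $k$-th power is the full twist. So the braid inside the neighbourhood is $\rho_{k,1}^{kc+\varepsilon}$, and our knot is the curve $k\lambda'+(kc+\varepsilon)\mu$, where $\lambda'$ is the blackboard longitude. The writhe of $\delta_a^c$ is $(a-1)c$. Hence $\lambda'=\lambda+(a-1)c\mu$, and the curve is $k\lambda+(kac+\varepsilon)\mu$.
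\end{proof}

\section{Essential tori from a positive twist}

Here we prove Theorem~\ref{positive}. Like \cite{dP}, we start from the standard symmetry
$$T(p,q;r,s)=T(q,p;r,s)\qquad(2\leq r\leq\min\{p,q\}),$$
which comes from the rotation of $S^3$ exchanging the two sides of the Heegaard torus; see \cite{Dean} or \cite[Lemma 2.3]{dPP1}.

\begin{named}{Theorem~\ref{positive}}
For every integer $s>0$, the knot $T(4s+1,4;2,1)$ is the $(2,8s+3)$-cable on $T(2,2s+1)$.
\end{named}

\begin{proof}
By the symmetry, the knot is the closure of $\delta_4^{4s+1}\sigma_1^2$. Since $\delta_4^4$ is central and $\delta_4\sigma_1=\sigma_2\delta_4$, we have
$$\delta_4^{4s+1}\sigma_1^2=\sigma_2\delta_4^{4s+1}\sigma_1\sim\delta_4^{4s+1}\sigma_1\sigma_2=\delta_4^{4s+2}\sigma_3^{-1}.$$
Apply Lemma~\ref{cable} with $k=a=2$, $c=2s+1$, $j=1$ and $\varepsilon=-1$.
\end{proof}

\section{Essential tori from a negative twist}

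We turn to Theorem~\ref{negative}. The main step removes two strands from the defining braid.

\begin{proposition}\label{reduce}
Let $p,q$ be coprime, with $q\geq2$ and $p>2q$, and put $m=p-q-1$. Then $T(p,q;p-1,-1)$ is the closure of $\delta_{p-2}^{-m}\rho_{m,q}^{-1}\in B_{p-2}$.
\end{proposition}

\begin{proof}
Note that $q\leq m\leq p-3$. Starting from a conjugate of the defining braid, we compute
\begin{align*}
\delta_{p-1}^{-(p-1)}\delta_p^q
&=\delta_{p-1}^{-m}\,\rho_{p,m+1} &&\text{by \eqref{peel}}\\
&\sim\delta_{p-1}^{-m}\,\rho_{p-1,m+1} &&\text{destabilising $\sigma_{p-1}$}\\
&=\rho_{p-1,q}^{-1}\,\delta_{p-2}^{-m}\,\rho_{p-1,m+1} &&\text{by \eqref{peel}}\\
&\sim\delta_{p-2}^{-m}\,\rho_{p-1,m+1}\,\rho_{p-1,q}^{-1} &&\text{conjugating}\\
&=\delta_{p-2}^{-m}\,\rho_{p-1,q}^{-1}\,\rho_{p-2,m} &&\text{by \eqref{down}, as $q<m+1$}\\
&\sim\delta_{p-2}^{-m}\,\rho_{p-2,q}^{-1}\,\rho_{p-2,m} &&\text{destabilising $\sigma_{p-2}^{-1}$}\\
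&=\delta_{p-2}^{-m}\,\rho_{m,q}^{-1}.
\end{align*}
The last line uses $\rho_{p-2,q}=\rho_{p-2,m}\rho_{m,q}$.
\end{proof}

The next lemma is not needed to find the cable. It only matches our companion with the one named in \cite{dP}.

\begin{lemma}\label{companion}
If $b>0$ and $a=2b+1$, then
$$K((a,2),(a-1,1),\dots,(b+2,1),(b,1),\dots,(2,1))=T(a,b+1).$$
\end{lemma}

\begin{proof}
The left side is the closure of $\delta_aPH$, where $P=\delta_a\delta_{a-1}\cdots\delta_{b+2}$ and $H=\delta_b\cdots\delta_2$ is the half twist on the first $b$ strands (trivial if $b=1$). Use \eqref{up} to move $H$ leftwards through the $b+1$ factors of $\delta_aP$. This raises each index by $b+1$, so $H$ becomes the half twist $H'$ on the last $b$ strands. Lemma~\ref{block} with $(n,j)=(a,b)$ shows that $PH'=\delta_a^b$. Thus
$$\delta_aPH=H'\delta_aP\sim\delta_aPH'=\delta_a^{b+1},$$
whose closure is $T(a,b+1)$.
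\end{proof}

\begin{named}{Theorem~\ref{negative}}
Given integers $k>1$ and $b>0$, put $a=2b+1$, $p=ka+2$ and $q=kb+1$. Then $T(p,q;p-1,-1)$ is the mirror image of the $(k,ka(b+1)+1)$-cable on the knot
$$T(a,b+1)=K((a,2),(a-1,1),\dots,(b+2,1),(b,1),\dots,(2,1)).$$
\end{named}

\begin{proof}
We have $p=2q+k$, so $p>2q$ and $\gcd(p,q)=\gcd(k,kb+1)=1$. Also $p-q-1=k(b+1)$. By Proposition~\ref{reduce}, the knot is the closure of
$$\delta_{ka}^{-k(b+1)}\,\rho_{k(b+1),\,kb+1}^{-1}.$$
Apply Lemma~\ref{cable} with $c=-(b+1)$, $j=b$ and $\varepsilon=-1$. The knot is the $(k,-ka(b+1)-1)$-cable on $T(a,-(b+1))$, which is the stated mirror image. Lemma~\ref{companion} gives the second description of the companion.
\end{proof}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary~\ref{answers}]
The companions $T(2,2s+1)$ and $T(2b+1,b+1)$ are nontrivial, and the cables have winding number at least $2$. So in each case the companion torus is essential.

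Lee's family requires $q\mid r$, and Morimoto's requires a negative twist with $p-r\geq2$. In Theorem~\ref{positive} the twist is positive, $q=4$ and $r=2$. In Theorem~\ref{negative} we have $p-r=1$, and $r=2q+(k-1)$ with $0<k-1<q$. So neither theorem has parameters in either family.

Finally, let $r$ be an odd prime such that $r-1$ has an odd divisor $a=2b+1\geq3$. Then $k=(r-1)/a$ is even, so $k>1$, and Theorem~\ref{negative} applies with $p-1=r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CdPL} H.~Chang, T.~de Paiva and Q.~Lan, \emph{Twisted torus links that are unlinks}, arXiv:2602.04382.

\bibitem{Dean} J.~C.~Dean, \emph{Hyperbolic knots with small Seifert-fibered Dehn surgeries}, Ph.D. thesis, University of Texas at Austin, 1996.

\bibitem{dP} T.~de Paiva, \emph{Unexpected essential surfaces among exteriors of twisted torus knots}, Algebr. Geom. Topol. \textbf{22} (2022), no.~8; arXiv:2012.09599.

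\bibitem{dPP1} T.~de Paiva and J.~S.~Purcell, \emph{Satellites and Lorenz knots}, arXiv:2103.09500.

\bibitem{dPP2} T.~de Paiva and J.~S.~Purcell, \emph{Hyperbolic and satellite Lorenz links obtained by twisting}, arXiv:2301.01934.

\bibitem{GLV} J.~E.~Greene, S.~Lewallen and F.~Vafaee, \emph{$(1,1)$ L-space knots}, arXiv:1610.04810.

\bibitem{Lee} S.~Lee, \emph{Twisted torus knots $T(p,q;kq,s)$ are cable knots}, J. Knot Theory Ramifications \textbf{21} (2012), 1250005.

\bibitem{LdP} S.~Lee and T.~de Paiva, \emph{Torus knots obtained by negatively twisting torus knots}, arXiv:2108.10641.

\bibitem{Morimoto} K.~Morimoto, \emph{On tangle decompositions of twisted torus knots}, arXiv:1110.5399.

\bibitem{MY} K.~Morimoto and Y.~Yamada, \emph{A note on essential tori in the exteriors of torus knots with twists}, Kobe J. Math. \textbf{26} (2009), 29--34.

\bibitem{Nie} Z.~Nie, \emph{On $1$-bridge braids, satellite knots, the manifold $v2503$ and non-left-orderable surgeries and fillings}, arXiv:2003.14296.

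\end{thebibliography}

\end{document}
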